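# Energy Levels of the PT/Non-PT-Symmetric and Non-Hermitian Generalized Woods–Saxon Potential with the Exact Centrifugal Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy levels of the PT- and non-PT-symmetric generalized Woods–Saxon (WS) potential are derived in three dimensions, with the centrifugal term and the boundary condition at the origin kept exact. For each $l$ we give the high levels explicitly, including their exponentially small complex shifts. For large $l$ we find a second family, which obeys a Bragg-angle quantization rule. The levels accumulate precisely on a half-line, and the number farther than $\varepsilon$ from it obeys an $(\varepsilon^{-1}\log\varepsilon^{-1})^3$ law with an explicit constant. In particular, the spectrum of the PT-symmetric form is never real. The results extend to analytic periodic radial potentials having only nonnegative Fourier modes.

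Keywords: Energy eigenvalues; Generalized Woods–Saxon potential; PT-symmetry; Non-Hermitian potential; Centrifugal barrier.

PACS numbers: 03.65.Ge; 03.65.Db; 03.65.Sq

## I. Introduction

Complex potentials have been studied widely since it was found that a PT-symmetric Hamiltonian can have a real spectrum [1]. Many such models arise from a solvable real potential by making its range parameter imaginary. Ikhdair and Sever [2] did this for the generalized WS potential. They obtained polynomial solutions by the Nikiforov–Uvarov method and reported real levels for the PT-symmetric form with $V_2=0$. Their treatment of $l\ne0$ replaces the centrifugal barrier by a term of WS shape, and it does not impose regularity at $r=0$.

For the real potential, the s-wave boundary condition gives a hypergeometric quantization condition [3]. Later work for $l\neq0$ uses the Pekeris approximation [4,5]. With an imaginary range parameter the potential is periodic and belongs to the class of Gasymov [6,7], whose spectrum on the whole line is a half-line without eigenvalues. In higher dimensions, real radially periodic potentials have dense point spectrum in the one-dimensional gaps [8], but Gasymov's potentials have no gaps. Non-real eigenvalues accumulating along a half-line were obtained by Bögli [9] and Cuenin [10], using specially constructed sums of widely separated bumps.

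In the present work we treat the non-Hermitian problem of Ref. [2] without approximating the equation. We obtain the high levels for each fixed $l$, Eq. (22), the levels for large $l$, Eq. (28), and the accumulation set with a sharp counting law, Eq. (33). To our knowledge these results are new, even for the potential $e^{ir}$. The Floquet series used below is Gasymov's, and the rotation of the radial variable comes from the theory of Yukawa-type potentials [11].

Section II describes the potential. In Section III we derive the quantization condition and solve it for fixed and for large $l$. Section IV applies the results to the two non-Hermitian forms. The shape of the spectrum is studied in Section V, and Section VI contains the conclusions.

## II. Generalized Woods–Saxon Potential

The potential is

$$V(r)=-\frac{V_1}{q+e^{i\alpha(r-R_0)}}+\frac{V_2}{\left(q+e^{i\alpha(r-R_0)}\right)^2},\tag{1}$$

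with $\alpha>0$, real $R_0$, $q>1$, and complex $V_1,V_2$, not both zero. The value $q=1$ is excluded because $V$ then has poles on the real axis. We set $\hbar=2m=1$ and $\alpha=2$, so the unit of energy is $\hbar^2\alpha^2/8m$. Then $V=V_0+U(e^{2ir})$, where

$$U(z)=\frac{V_0\,\omega z}{1-\omega z}+\frac{W\omega z}{(1-\omega z)^2},\qquad V_0=\frac{V_2}{q^2}-\frac{V_1}{q},\quad W=\frac{V_2}{q^2},\quad \omega=-\frac{e^{-2iR_0}}{q}.\tag{2}$$

More generally, we allow any function

$$U(z)=\sum_{n\ge N}v_nz^n,\qquad N\ge1,\quad v_N\ne0,\tag{3}$$

holomorphic in a disc $|z|<\rho$ with $\rho>1$. For Eq. (2), $v_n=(V_0+nW)\omega^n$.

Except in Section IV, energies are measured from $V_0$. Thus we study $H=-\Delta+U(e^{2i|\mathbf r|})$ on $W^{2,2}(\mathbb R^3)$. A *level* is an eigenvalue outside $[0,\infty)$, counted with the dimension of its eigenspace. We write it as $E=k^2$ with $\operatorname{Im}k<0$. It corresponds to a square-integrable solution of

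$$-u''+\left[\frac{l(l+1)}{r^2}+U(e^{2ir})\right]u=k^2u\tag{4}$$

that is regular, $u\sim r^{l+1}$, at the origin. Since $U$ is bounded on the unit circle, $|\operatorname{Im}E|$ is bounded and $\operatorname{Re}E$ is bounded below. Throughout, $\nu=l+\frac12$, and $C,c$ are positive constants that may change from line to line.

For $l=0$ and energy $\kappa^2$, Eq. (4) has the Floquet solution $e^{i\kappa r}P_\kappa(e^{2ir})$, with

$$P_\kappa(z)=\sum_{j\ge0}c_j(\kappa)z^j,\qquad c_0=1,\qquad 4j(j+\kappa)c_j=-\sum_{i=N}^jv_ic_{j-i}.\tag{5}$$

This Frobenius series converges for $|z|<\rho$ if $\kappa\ne-1,-2,\dots$. We define

$$P_\kappa(z)^{-2}=\sum_{n\ge0}B_n(\kappa)z^n,\qquad s_n=B_n(n).\tag{6}$$

In particular, $s_N=v_N/(4N^2)$. Reduction of order gives, for small $z$,

$$P_{-\kappa}(z)=P_\kappa(z)\sum_{j\ge0}\frac{\kappa B_j(\kappa)}{\kappa-j}z^j.\tag{7}$$

Hence $ns_n$ is the residue of $c_n(-\kappa)$ at $\kappa=n$.

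For the WS potential the equation is hypergeometric in $\omega z$:

$$P_\kappa=(1-\omega z)^\mu\,{}_2F_1\!\left(\mu+\tfrac{\kappa+\kappa'}2,\ \mu+\tfrac{\kappa-\kappa'}2;\ 1+\kappa;\ \omega z\right),\tag{8}$$

where $\kappa'^2=\kappa^2+V_0$ and $\mu=\frac12(1+\sqrt{1-W})$. Taking the residue yields

$$s_n=\frac{\omega^n}{(n!)^2}\prod_{j=0}^{n-1}\left[(\mu+j)(n-\mu-j)+\frac{V_0}4\right].\tag{9}$$

The reciprocals of the nonzero numbers $|(\mu+j)(n-\mu-j)|$ have sum $O(n^{-1}\log n)$. Stirling's formula therefore gives

$$s_n\sim\frac{\sin\pi\mu}{\pi n}\,\omega^n\quad(\mu\notin\mathbb Z),\qquad s_n\sim\frac{(-1)^{\mu-1}V_0}{4n^2}\,\omega^n\quad(\mu=1,2,\dots;\ V_0\ne0).\tag{10}$$

The spectrum of $H$ consists of $[0,\infty)$ and the levels. To see this, let $E\notin[0,\infty)$. Gasymov's theorem [6,7] says that $-d^2/dt^2+U(e^{2it})$ has spectrum $[0,\infty)$ on the line. By a transverse Fourier transform, $H_{\mathbf e}=-\Delta+U(e^{2i\mathbf e\cdot\mathbf r})$ then has a bounded resolvent at $E$ for every unit vector $\mathbf e$.

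On a ball of radius $R$ centered at distance at least $R^3$ in the direction $\mathbf e$, we have $|\mathbf r|=\mathbf e\cdot\mathbf r+O(1/R)$. Take a partition of unity $\sum\phi_j^2=1$ on the scale $R$. Then $\sum\phi_j(H_{\mathbf e_j}-E)^{-1}\phi_j$ inverts $H-E$ on both sides, up to a compact operator and an operator of norm $O(1/R)$. So $H-E$ is Fredholm, and it is invertible for large negative $E$. The spectrum outside $[0,\infty)$ is therefore discrete. Conversely, the planar Floquet solutions with $\kappa\ge0$, cut off on such balls, form Weyl sequences for all points of $[0,\infty)$.

## III. Applying the Jost Method to the Schrödinger Equation

### A. The decaying solution

For $U=0$, Eq. (4) is solved by $h(\pm kr)$, where

$$h(x)=e^{ix}\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!}\left(\frac{i}{2x}\right)^j.\tag{11}$$

For $0<\chi<\pi/2$ let $\Pi_\chi=\{k:\operatorname{Im}(ke^{i\chi})<N\sin\chi\}$. These half-planes cover $\{\operatorname{Im}k\le0\}\setminus[N,\infty)$. For $k\in\Pi_\chi$ with $\operatorname{Im}k<0$, put $g(r)=h(-kr)G(r)$, where

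$$G(r)=1+\int_r^{\infty e^{i\chi}}\left[\int_r^{r'}\frac{h(-kr')^2}{h(-ks)^2}\,ds\right]U(e^{2ir'})G(r')\,dr'.\tag{12}$$

Let $r$ lie in the closed first quadrant with $|r|$ large, and let $r'=r+te^{i\chi}$. The bracket times $U$ is bounded by $Cte^{-ct}e^{-2N\operatorname{Im}r}$. The $j$-th iterate is thus at most $(Ce^{-2N\operatorname{Im}r})^j/(j!)^2$. We obtain a solution of Eq. (4) with

$$g(r)=h(-kr)\left[1+O(e^{-2N\operatorname{Im}r})\right].\tag{13}$$

This solution decays exponentially on the real axis. Up to a factor it is the only solution square integrable at infinity, because two such solutions have zero Wronskian. Hence $g$ is independent of $\chi$ and holomorphic in $k$. The energy $k^2$ is a level exactly when $g$ is regular at $0$ for some $l$.

Suppose this is so. The function $u(t)=g(te^{i\chi})$ solves a radial equation with wave number $\kappa=-ke^{i\chi}$ and potential $V_\chi(t)=e^{2i\chi}U(\exp(2ite^{i\chi}))$. With $a=N\sin\chi$, we have $V_\chi=O(e^{-2at})$ and $\operatorname{Im}\kappa>-a$.

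Let $\mathcal G_l$ be the $l$-th partial wave of the outgoing free Green function. Then $u+\mathcal G_lV_\chi u$ is a regular free solution. By Eq. (12), its Wronskian with $h(\kappa t)$ tends to zero, so it vanishes. Consequently $e^{-at}u(t)Y_{lm}/t$ lies in the null space of $1+Q(k)$ in $L^2(\mathbb R^3)$, where $Q(k)$ has the kernel

$$e^{-a|\mathbf r|}\,\frac{e^{i\kappa|\mathbf r-\mathbf r'|}}{4\pi|\mathbf r-\mathbf r'|}\,V_\chi(|\mathbf r'|)\,e^{a|\mathbf r'|}.\tag{14}$$

This operator is Hilbert–Schmidt and holomorphic in $\Pi_\chi$, and it tends to zero as $\operatorname{Im}\kappa\to\infty$. By the analytic Fredholm theorem, the null space is finite-dimensional and is nontrivial only on a discrete subset of $\Pi_\chi$. We conclude:

**(F)** *A compact subset of $\{\operatorname{Im}k\le0\}\setminus[N,\infty)$ contains only finitely many wave numbers of levels, all $l$ being counted together.*

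### B. The quantization condition

We need three properties of $h$.

**(a)** In $\operatorname{Im}x\ge0$ the function $h$ has no zeros, and $|h(x+it)|$ decreases with $t\ge0$. On the real axis $|h|\ge1$, since $|h|^2$ is $1$ plus a polynomial in $x^{-2}$ with nonnegative coefficients [12, §10.49]. For $\operatorname{Im}x>0$, multiply the equation for $t\mapsto h(xt)$ by its conjugate and integrate over $t\ge1$. This gives $h'\bar h=a_1x-a_2/x$ with $a_1,a_2>0$. Hence $h\neq0$ and $\operatorname{Im}(h'/h)>0$.

**(b)** $|h(x)|\ge|e^{ix}|$ in $\operatorname{Im}x\ge0$. This is the maximum principle for $e^{ix}/h$.

**(c)** Let $p(\zeta)=\sqrt{1-\zeta^{-2}}$ with $\operatorname{Re}p>0$, and let $\xi(\zeta)=\int_1^\zeta p$. Debye's formula is

$$h(\nu\zeta)=p^{-1/2}e^{i\nu(\xi+\pi/2)}\left[1+O(1/\nu)\right].\tag{15}$$

For each $\delta>0$ it is uniform in $\{\operatorname{Re}\zeta\ge0,\ \operatorname{Im}\zeta\ge\delta\}\cup\{\operatorname{Re}\zeta\ge1+\delta\}$. This follows from the Liouville–Green theorem [13, Chap. 6, Theorem 11.1], with vertical lines as progressive paths.

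Now put $x=kr$ and $\beta=1/k$, and assume $|\arg\beta|\le\pi/4$. On bounded functions $y(s)$, $s\ge0$, define

$$(Ay)(s)=\beta^2\int_0^\infty K(x+is,t)\,U(ze^{-2\beta(s+t)})\,y(s+t)\,dt,\qquad K(x,t)=\int_0^t\frac{h(x+it)^2}{h(x+it')^2}\,dt'.\tag{16}$$

When $\|A\|\le\frac14$, solve $(1+A)y=1$ and set $M(x,z)=y(0)$. Then $|M-1|\le\frac13$. Variation of constants along vertical lines shows that

$$f(x)=h(x)m(x),\qquad m(x)=M(x,e^{2i\beta x}),$$

solves Eq. (4).

By (a), $|K|\le t$ in the upper half-plane, so $\|A\|\le C|z|^N$ for $|z|\le1$, *uniformly in $l$*. Hence there is $z_0>0$, independent of $l$, such that

$$M^{-2}=1+\sum_{n\ge N}b_n(x)z^n\quad(|z|\le z_0),\qquad |b_n|\le Cz_0^{-n}.\tag{17}$$

The $b_n$ are holomorphic in $x$ and $\beta$.

If the kernel $K$ is replaced by $K_p(t)=(1-e^{-2pt})/2p$, the equation $(1+A)y=1$ reduces to the recursion (5) with $\kappa=kp$. In that case $M$ is replaced by $P_{kp}$, and $b_n$ by $B_n(kp)$.

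Let $\operatorname{Im}\beta>0$, with $|\beta|$ in a compact subset of $(0,\infty)$. Choose $T$ so that $e^{-2T\operatorname{Re}\beta}\le z_0/2$. As $x\to\infty+iT$ we have $\operatorname{Im}r\to\infty$, so $f\sim h(x)$ and $g\sim h(-x)$. Since $(h(-x)/h(x))'=-2i/h^2$, the constant Wronskian is fixed by $(g/f)'=-2i/f^2$. Therefore

$$\frac gf=\frac{h(-x)}{h(x)}+2i\int_x^{\infty+iT}\frac{m^{-2}-1}{h^2}\,dx'.\tag{18}$$

On the imaginary axis, $y^lh(iy)$ is a positive multiple of $y^\nu K_\nu(y)$, with $K_\nu$ the Macdonald function, and it decreases in $y$. Hence $|K(iy,t)|\le(y+t)/(2l+1)$. For large $l$ this gives $\|A\|\le\frac14$ on the segment $[0,iT]$, with $z=e^{2i\beta x}$. Thus $|f|\asymp|x|^{-l}$ near $0$, and $g$ is regular exactly when $g/f\to0$. The quantization condition is

$$D_l(k)\equiv1+2i(-1)^l\int_\Gamma\frac{m^{-2}-1}{h^2}\,dx=0,\tag{19}$$

where $\Gamma$ runs from $0$ to $iT$ and then to $\infty+iT$. Equation (19) is exact.

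### C. Solution for fixed $l$

Fix $l$ and $\rho_1\in(1,\rho)$, and let $|k|$ be large. By (a), $|he^{-ix}|\asymp(1+1/|x|)^l$ in $\operatorname{Im}x\ge0$, so $K$ is bounded there. In a half-plane $\operatorname{Re}x\ge x_0$, Eq. (11) gives $K=K_1+O(1/\operatorname{Re}x)$. Hence $\|A\|=O(|\beta|)$ for $|z|\le\rho_1$ in both regions, and Eq. (19) holds with $T=0$.

These estimates also exclude large levels with $\operatorname{Re}k<0$. In that case the solution $f$ built with $-k$ decays for real $r$, but is not regular at $0$. It remains to consider $|\operatorname{Re}k-n|\le\frac12$ and $-1\le\operatorname{Im}k<0$, with $n$ a large integer.

Set $a_j(x)=b_j(x)(he^{-ix})^{-2}$. Cauchy's estimates in $z$ give

$$|a_j|\le C|\beta|\rho_1^{-j},\qquad |a_j-B_j(k)|\le\frac{C|\beta|\rho_1^{-j}}{1+\operatorname{Re}x},\tag{20}$$

for $x>0$ and for $\operatorname{Re}x\ge x_0$. The integral in Eq. (19) is $\sum_jJ_j$, where

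$$J_j=\int_0^\infty a_j(x)e^{2id_jx}\,dx,\qquad d_j=\beta(j-k),\qquad\operatorname{Im}d_j>0.$$

Rotate the part $x\ge x_0$ to the ray $x_0+te^{\pm i\pi/4}$, taking the sign of $\operatorname{Re}d_j$. On this ray the exponential is at most $e^{-|d_j|t}$. Thus

$$|J_j|\le C\rho_1^{-j}\left(|\beta|+|j-k|^{-1}\right),$$

and the terms with $j\ne n$ add up to $O(1/n)$. The second bound in Eq. (20) gives

$$J_n=\frac{iB_n(k)}{2d_n}+O\!\left(|\beta|\rho_1^{-n}\left(1+\big|\log|d_n|\big|\right)\right).$$

The function $kB_n(k)$ is holomorphic and $O(\rho_1^{-n})$ in $|k-n|\le3$. It therefore equals $ns_n+O(\rho_1^{-n}|k-n|)$. With $d=k-n$ and $\sigma=(-1)^lns_n$, we arrive at

$$D_l(k)=1+\frac\sigma d+O\!\left(\frac1n+\rho_1^{-n}\big|\log|d|\big|\right).\tag{21}$$

Assume $|s_n|\ge e^{-C_0n}$ for a fixed $C_0$. If $|d|\le|\sigma|/2$, then $|1+\sigma/d|\ge|\sigma/d|/2$. This exceeds the error term, so there is no zero. For the remaining $d$ we have $\log|d|=O(n)$, and the error is $O(1/n)$.

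Every zero thus lies in a disc $|d+\sigma|\le C|\sigma|/n$. If that disc is in the lower half-plane, Rouché's theorem gives exactly one zero in it. If it is in the upper half-plane, there is no level. This proves the following.

**Result 1.** *Fix $l\ge0$. For all large $n$ with $|s_n|\ge e^{-C_0n}$, any level of this partial wave with $\big||\operatorname{Re}k|-n\big|\le\frac12$ has the form*

$$E_{n,l}=n^2-2(-1)^l\,n^2s_n\left[1+O(1/n)\right].\tag{22}$$

*There is exactly one such level if $(-1)^l\operatorname{Im}s_n>C|s_n|/n$, and none if $(-1)^l\operatorname{Im}s_n<-C|s_n|/n$.*

For $l=0$ the exact condition is $P_{-k}(1)=0$, the complex counterpart of the condition in Ref. [3].

### D. Solution for large $l$

Fix a non-integer $k_0>N$, and put $n_*=\lfloor k_0\rfloor$. Let $\beta$ lie in a small disc about $\beta_0=1/k_0$, with $\operatorname{Im}\beta>0$. For $N\le n\le n_*$ define

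$$\theta_n=\arcsin(n\beta),\qquad\zeta_n=1/\cos\theta_n,$$

and write $\zeta_n^0$ for $\zeta_n$ at $\beta_0$. Choose $\delta>0$ with $1+2\delta<\zeta_N^0$.

By Eq. (15), $|K|\le Ct$ also holds in $\operatorname{Re}x\ge(1+\delta)\nu$. After $z_0$ is reduced, Eq. (17) extends to that half-plane. For $\zeta$ near $\zeta_n^0$,

$$|K(\nu\zeta+is,t)-K_{p(\zeta)}(t)|\le C(1+s+t)^3/\nu.$$

This follows from Eq. (15) and Taylor's formula when $s+t\le\sqrt\nu$. Otherwise it holds because both kernels are $O(t)$. The two operators (16) thus differ by $O(1/\nu)$ in norm, and

$$b_n(\nu\zeta)=B_n(kp(\zeta))+O(1/\nu).\tag{23}$$

For $\operatorname{Re}x\ge0$ and $\operatorname{Im}x\ge T$, write

$$m^{-2}-1=\sum_{n=N}^{n_*}b_n(x)e^{2in\beta x}+Z(x),\qquad|Z|\le C|e^{2i\beta x}|^{n_*+1}.$$

Where Eq. (15) applies, the $n$-th term contributes to $D_l$ the integral

$$2\nu\int b_n(\nu\zeta)\,p\,e^{i\nu\Phi_n(\zeta)}\left[1+O(1/\nu)\right]d\zeta,\qquad\Phi_n=2n\beta\zeta-2\xi(\zeta).\tag{24}$$

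We deform the path separately for each term. All paths first follow the imaginary axis to $\zeta=i\eta$, with $\eta$ small. Now $\operatorname{Im}\xi<0$ near $[0,\frac12]$ in the first quadrant. By (a) and (c), this part, including $[0,iT]$, contributes $O(e^{-c\nu})$.

The paths then continue at height $\eta$. For $\beta=\beta_0$ and $s\ge\frac12$,

$$\operatorname{Im}\Phi_n(s+iy)=-2\operatorname{Im}\xi(s+i0)+2\int_0^y\left[n\beta_0-\operatorname{Re}p(s+it)\right]dt.\tag{25}$$

The first term is nonnegative. As $t\downarrow0$, $\operatorname{Re}p(s+it)$ tends uniformly to $0$ for $s\le1$ and to $p(s)$ for $s\ge1$. On $[1,\infty)$ the function $p$ increases from $0$ to $1$.

*The remainder $Z$.* Here $n=n_*+1$ and $n\beta_0>1$. We go horizontally to a large abscissa and then vertically to infinity. By Eq. (25), $\operatorname{Im}\Phi_n$ is positive on this path and grows linearly on its last part. The contribution is $O(e^{-c\nu})$.

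*The terms $n\le n_*$.* Here $p(\zeta_n^0)=n\beta_0$. We go horizontally to $\zeta_n^0-\eta+i\eta$, and then follow the line through $\zeta_n^0$ in the direction $e^{-i\pi/4}$ to infinity. Near $\zeta_n^0$ we have $\operatorname{Re}p(s+it)=p(s)+O(t^2)$. So Eq. (25) gives $\operatorname{Im}\Phi_n>0$ before the saddle, for small $\eta$. Beyond the saddle, the inequality $\operatorname{Re}p(\zeta)\ge p(\operatorname{Re}\zeta)$ gives

$$\operatorname{Im}\Phi_n(s-iy)\ge2\,[p(s)-n\beta_0]\,y>0.$$

These deformations stay where the integrands are holomorphic. They are allowed at infinity because of the same bounds and $\operatorname{Im}\beta>0$.

Away from the saddles, the bounds persist for $\beta$ in a sufficiently small disc. Near each saddle we move the path through $\zeta_n$, where

$$kp=n,\qquad p\,\zeta_n=\tan\theta_n,\qquad\Phi_n=2\theta_n,\qquad\Phi_n''=-\frac2{p\,\zeta_n^3}.$$

The saddle-point formula and Eq. (23) now give, uniformly in $\beta$,

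$$D_l(k)=1+2\sqrt{\pi\nu}\,e^{-i\pi/4}\sum_{n=N}^{n_*}\left[s_n\tan^{3/2}\theta_n+O(1/\nu)\right]e^{2i\nu\theta_n}+O(e^{-c\nu}).\tag{26}$$

Use $\theta=\theta_N$ as the variable. Since $d\theta_n/d\beta$ at $\beta_0$ increases strictly with $n$, we have $\operatorname{Im}\theta_n\ge(1+c)\operatorname{Im}\theta$ for $n>N$. Also $s_N\neq0$. The sum in Eq. (26) is therefore its first main term times

$$1+O(1/\nu)+O(e^{-c\nu\operatorname{Im}\theta}).$$

The last error is absent if $n_*=N$.

When $\nu\operatorname{Im}\theta$ exceeds a large constant, this factor is within $\frac12$ of $1$. A zero must then have $\operatorname{Im}\theta=\log\nu/(4\nu)+O(1/\nu)$, and there the factor is $1+O(\nu^{-c})$. Define

$$\theta_{j,l}=\tau_j+\frac i{2\nu}\log\left(\frac{|v_N|}{2N^2}\sqrt{\pi\nu\tan^3\tau_j}\right),\qquad\tau_j=\frac{(2j+\frac54)\pi-\arg v_N}{2\nu},\tag{27}$$

for integers $j$ with $0<\tau_j<\pi/2$. Within distance $O(1/\nu)$ of $\theta_{j,l}$,

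$$D_l=1-e^{2i\nu(\theta-\theta_{j,l})}+O(\nu^{-c}).$$

By Rouché's theorem, each $\theta_{j,l}$ has exactly one zero within $O(\nu^{-1-c})$, and these are all the zeros in this zone. Finitely many discs cover a compact interval of values $\beta_0$. By (F), for large $l$ no level with real part in the corresponding energy interval lies outside them.

**Result 2.** *Let $I\subset(N^2,\infty)$ be a compact interval containing no square of an integer. For all large $l$, each $j$ with $N^2/\sin^2\tau_j$ in a fixed small neighborhood of $I$ gives a level*

$$E^{(j)}_l=\frac{N^2}{\sin^2\theta_{j,l}}+O(\nu^{-1-c}).\tag{28}$$

*There is a constant $\Lambda$ such that these include all levels of this partial wave with $\operatorname{Re}E\in I$ and $|\operatorname{Im}E|\ge\Lambda/\nu$. If $I\subset(N^2,(N+1)^2)$, they include all levels with $\operatorname{Re}E\in I$.*

Differentiating $N^2/\sin^2\theta$ gives the imaginary parts and the spacing of the real parts:

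$$\operatorname{Im}E\sim-\gamma\,\frac{\log\nu}\nu,\qquad\Delta\operatorname{Re}E\sim\frac{4\pi\gamma}\nu,\qquad\gamma(E)=\frac{E\sqrt{E-N^2}}{2N}.\tag{29}$$

Here $\gamma$ is evaluated at $\operatorname{Re}E$.

## IV. Non-Hermitian Potential Forms

In this section the constant $V_0$ is restored.

### A. PT-symmetric generalized WS case

Let $V_1$ and $V_2$ be real. Then $V_0$ is real and $v_1=(2V_2-qV_1)\omega/q^2$. Thus $N=1$, except when $qV_1=2V_2$, in which case $N=2$. By Result 2, **every sufficiently high partial wave has non-real levels, for all values of the couplings.** The reflection about $R_0$ that defines the PT operation does not preserve the half-line $r>0$, so it does not protect the spectrum.

The polynomial solutions of Ref. [2] are Floquet waves, and for real exponent their modulus is periodic. They are therefore not bound states. For the standard potential, $V_2=0$, Eqs. (10) and (22) give instead

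$$E_{n,l}=-\frac{V_1}q+n^2+(-1)^l\,\frac{V_1}{2q}\left(-\frac{e^{-2iR_0}}q\right)^n[1+o(1)].\tag{30}$$

Suppose that $\omega$ is not real, that is, $\alpha R_0\notin\pi\mathbb Z$, and that one of the cases in Eq. (10) holds. The phase of $s_n$ then advances asymptotically by an angle that is not a multiple of $\pi$. Hence $(-1)^l\operatorname{Im}s_n>c|s_n|$ for infinitely many $n$, and *every* partial wave has infinitely many non-real levels.

### B. Non-PT-symmetric generalized WS case

Let $V_1=iV_{1I}$ with real $V_{1I}\ne0$, and let $V_2$ be real. Then $V_0$ and $v_1$ are nonzero, so $N=1$ and Eq. (10) always applies. The essential spectrum is the half-line $V_0+[0,\infty)$, at height $-V_{1I}/q$. The levels described by Results 1 and 2 are $V_0$ plus the values in Eqs. (22) and (28).

## V. Shape of the Spectrum

By (F), levels cannot accumulate outside $[N^2,\infty)$. By Result 2, they accumulate at every point of this half-line. We now count them. For a bounded interval $I$, let $\mathcal N(I,\varepsilon)$ be the number of levels with $\operatorname{Re}E\in I$ and $|\operatorname{Im}E|>\varepsilon$. Put $L=\varepsilon^{-1}\log(1/\varepsilon)$.

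We first need an upper bound that remains valid near integer $k$. On the line $\operatorname{Im}x=T$, Eq. (17) and (b) give

$$|m^{-2}-1|\le Ce^{-2\operatorname{Im}\beta\operatorname{Re}x},\qquad|h|^{-2}\le e^{2T}.$$

On the part of $\Gamma$ with $\operatorname{Re}x\le\nu/2$, properties (a) and (c) give $|h|^{-2}\le Ce^{-c\nu}$. Hence, for large $l$ and $\beta$ near any positive $\beta_0$,

$$|D_l-1|\le Ce^{-c\nu}+\frac{Ce^{-\nu\operatorname{Im}\beta}}{\operatorname{Im}\beta}.\tag{31}$$

In particular, a zero with $\operatorname{Im}\beta>\varepsilon$ requires $\nu\le CL$.

Consider the half-disc $|\beta-\beta_0-i\varepsilon/2|<2\delta$, $\operatorname{Im}\beta>\varepsilon/2$, with base point $\beta_*=\beta_0+i(\delta+\varepsilon/2)$. By Eq. (31), $\log|D_l|\le C\log(1/\varepsilon)$ in it, and $|D_l|\ge\frac12$ at $\beta_*$ for $l\ge l_0(\delta)$.

The Green function with pole $\beta_*$ is at least $c(\operatorname{Im}\beta-\varepsilon/2)/\delta$ on the concentric half-disc of radius $\delta$. By Jensen's inequality, the sum of its values at the zeros is at most $C\log(1/\varepsilon)$. In the smaller half-disc we therefore have

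$$\#\{\text{zeros of }D_l\text{ with }\operatorname{Im}\beta>\varepsilon\}\le C\delta L,\tag{32}$$

with $C$ independent of $l$ and $\delta$.

For each $l<l_0(\delta)$ we use instead the Wronskian of $g$ with the regular solution. It is holomorphic and not identically zero. Evaluating Eq. (18) at $x=iT$ shows that it is $O(1/\operatorname{Im}\beta)$. The same argument, with a fixed base point where it is nonzero, gives $O(L)$ zeros.

We now sum with the weights $2l+1=2\nu$. By (F), the levels in question that lie outside the half-discs are finite in number. Three conclusions follow:

1. An interval of length $\delta$ about any integer square $n^2\ge N^2$ contributes at most $(C\delta+o(1))L^3$.
2. The part of $I$ below $N^2-\delta$ contributes $O(1)$.
3. On an interval as in Result 2, the levels not covered by Eq. (28) have $\nu<\Lambda/\varepsilon$ or bounded $l$. They contribute $O(L\varepsilon^{-2})=o(L^3)$.

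It remains to count the levels (28). By Eq. (29), those near the energy $E$ satisfy $|\operatorname{Im}E|>\varepsilon$ for $\nu$ up to $(1+o(1))\gamma L$. Their density in each partial wave is asymptotically $\nu/(4\pi\gamma)$. The total density is thus

$$\sum_{\nu<\gamma L}2\nu\cdot\frac\nu{4\pi\gamma}\sim\frac{\gamma^2L^3}{6\pi},$$

uniformly on such an interval. Integrating over $E$ and then letting $\delta\to0$ proves our main result.

**Result 3.** *For every potential of the form (3), and in particular for every generalized WS potential (1), the set of accumulation points of the levels is exactly $[N^2,\infty)$. For every bounded interval $I$, as $\varepsilon\to0$,*

$$\mathcal N(I,\varepsilon)=\left[\frac1{24\pi N^2}\int_{I\cap[N^2,\infty)}E^2(E-N^2)\,dE+o(1)\right]\left(\frac{\log(1/\varepsilon)}\varepsilon\right)^3.\tag{33}$$

If $I$ overlaps $(N^2,\infty)$ in an interval of positive length, it follows that $\sum_{\operatorname{Re}E\in I}|\operatorname{Im}E|^s$ is finite exactly when $s>3$.

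## VI. Results and Conclusions

We have treated the non-Hermitian generalized WS potential for arbitrary $l$, with the true centrifugal barrier. Equations (22) and (28) replace the polynomial energies of Ref. [2] by asymptotic formulas, with proved remainders, for actual square-integrable states.

In physical units, and measured from $V_0$, the levels accumulate on the half-line above

$$E_B=\frac{N^2\hbar^2\alpha^2}{8m}.$$

The coefficient in Eq. (33) becomes $(24\pi E_B)^{-1}\int E^2(E-E_B)\,dE$. Once $N$ is fixed, it is independent of $V_1$, $V_2$, $q$ and $R_0$. An arbitrarily weak potential thus obeys the same counting law as a strong one, although it has no eigenvalues at all on the line.

The large-$l$ states are confined between the centrifugal barrier and the radius where the radial wave number meets the Bragg condition. The reflection amplitude at that radius grows like $\sqrt\nu$, which is the origin of the logarithms in Eqs. (29) and (33). The Pekeris-type replacements of the barrier do not contain this mechanism, since they become periodic when the range parameter is imaginary.

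Some cases are not covered. We have not treated $q=1$ or eigenvalues embedded in the essential spectrum. Result 1 does not decide existence when $s_n$ is nearly real. Above $(N+1)^2$, levels within $O(1/\nu)$ of the real axis are bounded in number but are not located individually. Results 2 and 3 hold as stated for all potentials of the form (3).
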